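# State Evolution and Optimality of Generalized Approximate Message-Passing for Sublinear Sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper studies the recovery of a $k$-sparse vector in $\mathbb R^N$ from $M\sim\delta k\log(N/k)$ generalized linear measurements, for any $k=o(N)$. Takeuchi derived state evolution for generalized approximate message-passing (GAMP) under a strong hypothesis on the inner denoiser, and found the threshold $\delta^*$ above which Bayesian GAMP succeeds. Both results are strengthened. State evolution is proved for a class of monotone denoisers, possibly non-separable or discontinuous, whenever the recursion itself is well defined and continuous. It is also proved for Bayesian GAMP with the empirical Onsager coefficient. The Bayesian recursion is then shown to limit every algorithm that uses $o(M)$ adaptive products with the sensing matrix or its transpose, even with unlimited computation. Below $\delta^*$ all such algorithms fail, while above $\delta^*$ a bounded number of thresholding iterations reaches any fixed accuracy. The budget $o(M)$ cannot be replaced by $M$.

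## I. Introduction

### A. Compressed Sensing

Let a $k$-sparse vector $\mathbf x\in\mathbb R^N$ be observed through
$$\mathbf y=g(\mathbf z,\mathbf w),\qquad \mathbf z=\mathbf A\mathbf x. \tag{1}$$
Here $\mathbf A\in\mathbb R^{M\times N}$ is standard Gaussian, $\mathbf w$ is noise, and $g$ acts element-wise. The signal power $\|\mathbf x\|^2$ tends to $P$, and an estimator $\hat{\mathbf x}$ is judged by the unnormalized square error $\|\hat{\mathbf x}-\mathbf x\|^2$. In this paper the *sublinear sparsity limit* means
$$N\to\infty,\qquad k/N\to0,\qquad M/\{k\log(N/k)\}\to\delta\in(0,\infty).$$
Bounded $k$ and critical sparsity $\log k/\log N\to1$ are both allowed.

### B. Linear Sparsity

*1) State Evolution:* When $k$, $M$, and $N$ are proportional, approximate message-passing (AMP) [4] and GAMP [5] follow state evolution for Lipschitz denoisers [6], [7]. The proofs use Bolthausen's conditioning technique [8]. Non-separable denoisers were treated in [9]. Denoisers with jumps were treated in [10], which points out that almost-everywhere derivatives miss the jump terms in Stein's lemma.

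*2) Optimality:* Bayes-optimal AMP is optimal among first-order methods with Lipschitz updates and a fixed number of iterations [11], [12]. For spiked Wigner matrices, lower bounds against arbitrary adaptive matrix-vector products were obtained in [13]. In the same model, optimality of AMP among polynomials of sublinear degree was recently proved under a stability condition [14].

### C. Sublinear Sparsity

*1) State Evolution:* The closest work is that of Takeuchi [1], who assumes $k\to\infty$ and $\log k/\log N\to\gamma<1$. His main theorem [1, Theorem 1] postulates concentration and perturbation properties of the inner denoiser, involving pairs of iterations [1, Assumption 6]. They are verified only for a separable Bayesian denoiser, and finding a class of valid denoisers is left open. The analysis also uses a deterministic Onsager coefficient, because convergence of the empirical one could not be shown. The extension to orthogonally invariant matrices [2] likewise rests on a strong denoiser hypothesis. A non-asymptotic theory of AMP for linear regression is given in [15].

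*2) Optimality:* For the linear measurement with noise variance $\sigma^2$ and constant amplitudes, Bayesian GAMP has threshold $2(1+\sigma^2/P)$ [1]. This exceeds the information-theoretic threshold of [16]. For binary signals at high signal-to-noise ratio, [17] shows that thresholding succeeds for $\delta>2$ and gives low-degree lower bounds for the associated detection problem. Takeuchi [3] asked whether a better denoiser could close the gap. His converse concerns a single denoising step, and is tight for constant amplitudes and small $\gamma$.

### D. Contributions

The first contribution is state evolution for monotone inner denoisers (Theorem 1). The concentration and perturbation hypotheses of [1] are replaced by the convergence of three expectations, which define the recursion. The theorem holds for every $k=o(N)$, and needs no smoothness of the signal distribution or of $g$.

The second and principal contribution is a converse (Theorem 2). The failure of Bayesian GAMP below its threshold is extended to all algorithms that use $o(M)$ matrix-vector products. Together with a direct result, this determines the optimal error of these algorithms for all but countably many $\delta$ (Corollary 1). Unlike in [11], [12], the updates are arbitrary and the number of iterations may grow almost linearly in $M$.

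The third contribution is state evolution for Bayesian GAMP with the empirical Onsager coefficient (Theorem 3). This is the algorithm that was simulated in [1].

The assumptions are not weaker than those of [1] in every respect. The noise is independent and identically distributed (i.i.d.), and the outer denoiser has a Lipschitz derivative in its first variable. Theorem 1 does not cover non-monotone denoisers. Theorem 3 restricts the largest signal element and needs $k$ to outgrow every power of $\log N$. Corollary 1 needs none of these conditions except i.i.d. noise, but it excludes the noiseless linear measurement, for which the converse is false.

### E. Organization

Section II recalls GAMP. Section III states the state evolution and converse theorems. Section IV treats Bayesian GAMP and gives examples, and Section V concludes. The longer proofs are in the appendices.

### F. Notation

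Write $L=\log(N/k)$. Matrices and vectors in $\mathbb R^M$ or $\mathbb R^N$ are bold, while shorter coefficient vectors are not. The norm $\|\cdot\|$ is Euclidean or spectral, and $\boldsymbol\Pi_{\mathbf Q}^\perp$ projects onto the orthogonal complement of the columns of $\mathbf Q$. Convergence in probability is written $\overset{\rm p}{\to}$, with the usual symbols $o_{\rm p}$ and $O_{\rm p}$. Constants $C,c>0$ do not depend on $N$ and may change between lines. Standard concentration inequalities, covering numbers, and norm bounds for Gaussian matrices can be found in [20], [21].

## II. Generalized Approximate Message-Passing

The outer denoiser $f_{{\rm out},t}(p,y;v)$ is a scalar function, and a prime denotes its derivative in $p$. The inner denoiser $f_{{\rm in},t}(\cdot;v)$ maps $\mathbb R^N$ to itself and may depend on $N$. Starting from $\hat{\mathbf x}_0=\mathbf 0$, $\mathbf z_0=\mathbf 0$, and $v_{{\rm in},0}=P$, the GAMP of [1] computes
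$$\xi_{{\rm out},t}=\frac{\mathbf 1^{\rm T}f'_{{\rm out},t}(\mathbf z_t,\mathbf y;v_{{\rm in},t})}{M},\quad \mathbf m_t=\frac{f_{{\rm out},t}(\mathbf z_t,\mathbf y;v_{{\rm in},t})}{\xi_{{\rm out},t}},\quad v_{{\rm out},t}=\frac{\|\mathbf m_t\|^2}{M}, \tag{2}$$
$$\mathbf x_t=\hat{\mathbf x}_t-M^{-1}\mathbf A^{\rm T}\mathbf m_t,\qquad \hat{\mathbf x}_{t+1}=f_{{\rm in},t}(\mathbf x_t;v_{{\rm out},t}), \tag{3}$$
$$\mathbf z_{t+1}=\mathbf A\hat{\mathbf x}_{t+1}+\xi_{{\rm in},t}\mathbf m_t,\qquad v_{{\rm in},t+1}=v_{{\rm out},t}\xi_{{\rm in},t}. \tag{4}$$
The Onsager coefficient $\xi_{{\rm in},t}$ is specified in each theorem. Its empirical version is
$$\xi_{{\rm in},t}=M^{-1}\operatorname{div}f_{{\rm in},t}(\mathbf x_t;v_{{\rm out},t}). \tag{5}$$

## III. Main Results

### A. Assumptions and Definitions

**Assumption 1.** The non-zero elements of $\mathbf x$ are deterministic numbers $u_1/\sqrt k,\dots,u_k/\sqrt k$. The empirical distribution of $\{u_j\}$ converges weakly to the law of a variable $U$ with $\Pr(U=0)=0$, and $\|\mathbf x\|^2\to\mathbb E[U^2]=P\in(0,\infty)$.

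The i.i.d. values of [1] are covered by conditioning on them. The positions of the non-zero elements form the support $\mathcal S$. They are deterministic unless called *random*, which means drawn uniformly without replacement.

**Assumption 2.** The matrix $\mathbf A$ is standard Gaussian, the elements of $\mathbf w$ are i.i.d. copies of a variable $W$, and $\mathbf A,\mathbf x,\mathbf w$ are independent. The function $g:\mathbb R^2\to\mathbb R$ is measurable.

The state evolution recursion starts from $(\mu_0,\nu_0,\tilde v_{{\rm in},0})=(0,0,P)$. Let $(Z,Z_t)$ be a centered Gaussian pair, independent of $W$, with $\mathbb E[Z^2]=P$, $\mathbb E[ZZ_t]=\mu_t$, and $\mathbb E[Z_t^2]=\nu_t$. Put $Y=g(Z,W)$. Let $F_t$ and $F_t'$ be the values of $f_{{\rm out},t}$ and $f'_{{\rm out},t}$ at $(Z_t,Y;\tilde v_{{\rm in},t})$, and define
$$\bar\xi_{{\rm out},t}=\mathbb E[F_t'],\qquad \bar v_{{\rm out},t}=\frac{\mathbb E[F_t^2]}{\bar\xi_{{\rm out},t}^2},\qquad \bar\eta_t=\frac1P\Big(\mu_t-\frac{\mathbb E[ZF_t]}{\bar\xi_{{\rm out},t}}\Big). \tag{6}$$
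Next let $\mathbf f=f_{{\rm in},t}(\eta\mathbf x+\boldsymbol\omega;v)$, with $\boldsymbol\omega\sim\mathcal N(\mathbf 0,(v/M)\mathbf I)$ and $(\eta,v)=(\bar\eta_t,\bar v_{{\rm out},t})$. Define
$$(\mu_{t+1},\nu_{t+1},\tilde v_{{\rm in},t+1})=\lim_{N\to\infty}\big(\mathbb E[\mathbf x^{\rm T}\mathbf f],\ \mathbb E\|\mathbf f\|^2,\ \mathbb E[\boldsymbol\omega^{\rm T}\mathbf f]\big), \tag{7}$$
$$\bar\xi_{{\rm in},t}=\tilde v_{{\rm in},t+1}/\bar v_{{\rm out},t},\qquad \bar v_{{\rm in},t+1}=P-2\mu_{t+1}+\nu_{t+1}. \tag{8}$$
When Stein's lemma applies, this is the recursion of [1]. Correlations are used here instead of derivatives so that jumps are counted correctly; compare [10]. The next two assumptions concern all $t\le T$, for a fixed $T$.

**Assumption 3.** We have $\bar\xi_{{\rm out},t}\ne0$ and $\bar v_{{\rm out},t}>0$. There is a function $\Upsilon$ with $\mathbb E[\Upsilon(g(z,W))^2]\le C(1+|z|)^C$ such that both $F=f_{{\rm out},t}$ and $F=f'_{{\rm out},t}$ satisfy $|F(0,y;v)|\le\Upsilon(y)$ and
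$$|F(p,y;v)-F(p',y;v')|\le C|p-p'|+(\Upsilon(y)+C|p|)|v-v'|$$
for $v,v'$ in a neighborhood of $\tilde v_{{\rm in},t}$.

**Assumption 4.** The limits (7) exist and are finite. They are unchanged when $(\eta,v)$ is replaced by any deterministic sequence converging to $(\bar\eta_t,\bar v_{{\rm out},t})$.

**Definition 1 (Monotone Denoiser).** An inner denoiser $f$ is *monotone* if it does not depend on $v$, is a measurable subgradient of a convex function $\Phi:\mathbb R^N\to\mathbb R$, and is of one of the following types:

- (a) $f$ is $C$-Lipschitz.
- (b) $[f(\mathbf s)]_n=k^{-1/2}\phi_N(\sqrt k s_n)$, with $|\phi_N(s)|\le C(1+|s|)$.
- (c) $\|f(\mathbf s)\|^2=\mathbf s^{\rm T}f(\mathbf s)$ for all $\mathbf s$.

Type (a) contains the proximal map of every closed convex penalty. Type (b) contains all non-decreasing scalar denoisers of linear growth, with arbitrary slopes and jumps. Type (c) contains the projection onto every closed cone, such as the set of $k$-sparse vectors.

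### B. State Evolution

**Theorem 1.** *Suppose that Assumptions 1–4 hold and that the inner denoisers are monotone. Let $\xi_{{\rm in},t}$ be $\bar\xi_{{\rm in},t}$ or any consistent estimator of it. Then, in the sublinear sparsity limit,*
$$\|\hat{\mathbf x}_{t+1}-\mathbf x\|^2\overset{\rm p}{\to}\bar v_{{\rm in},t+1}\qquad\text{for all }t\le T.$$

*Proof:* See Appendix A. ∎

### C. Converse

**Definition 2 (Algorithm with $K$ Products).** Such an algorithm knows $\mathbf y$ and the model, and may be randomized. At most $K$ times, it chooses a vector $\mathbf q$ or $\mathbf b$ and receives $\mathbf A\mathbf q$ or $\mathbf A^{\rm T}\mathbf b$. It then outputs $\hat{\mathbf x}$. Every choice is an arbitrary measurable function of what it has seen.

Let $P_Y$ be the law of $Y$, and let $P_{Y|z}$ be the law of $g(z,W)$.

**Assumption 5.** The Kullback–Leibler divergence satisfies $D(P_{Y|z}\|P_Y)\le C(1+|z|)^C$ for almost every $z$.

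This holds whenever $g$ takes finitely many values. By convexity of the divergence, it also holds for $g(z,w)=g_1(z)+w$ with non-degenerate Gaussian noise and $g_1$ of polynomial growth.

For $r\in(0,P]$, write $Z=Z^{(r)}+\sqrt r\,\zeta$ with independent $Z^{(r)}\sim\mathcal N(0,P-r)$ and $\zeta\sim\mathcal N(0,1)$. Define
$$F_r^*=\frac{Z^{(r)}-\mathbb E[Z\mid Z^{(r)},Y]}{r},\qquad J(r)=\mathbb E[(F_r^*)^2]. \tag{9}$$
The tower property gives
$$\mathbb E[Z^{(r)}F_r^*]=0,\qquad \mathbb E[ZF_r^*]=-rJ(r). \tag{10}$$
The Bayesian recursion of [1, Corollary 1] is
$$r_0=P,\qquad r_{t+1}=\Psi_\delta(r_t),\qquad \Psi_\delta(r)=\mathbb E\big[U^2\,1(\delta J(r)U^2<2)\big], \tag{11}$$
with $\Psi_\delta(0)=0$. Write $r_t(\delta)$ to show the dependence on $\delta$. With $\sup\emptyset=0$, put
$$r_*(\delta)=\sup\{r\in(0,P]:\Psi_\delta(r)>r\}.$$

**Lemma 1.** *The function $J$ is continuous and non-increasing. Hence $\Psi_\delta$ is left-continuous and non-decreasing, and $r_t(\delta)$ decreases to a limit $r_\infty(\delta)$ that is non-increasing in $\delta$. If $J(P)>0$, then $r_\infty(\delta')\le r_*(\delta)\le r_\infty(\delta)$ for all $\delta'>\delta$.*

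*Proof:* See Appendix B-B. ∎

**Theorem 2.** *Suppose that Assumptions 1, 2, and 5 hold with random positions. For every sequence of algorithms with $o(M)$ products and every $\epsilon>0$,*
$$\Pr\big(\|\hat{\mathbf x}-\mathbf x\|^2\ge r_*(\delta)-\epsilon\big)\to1$$
*in the sublinear sparsity limit. If, for a fixed $t\ge1$, at most $t-1$ of the products are of the form $\mathbf A\mathbf q$, the same holds with $r_t(\delta)$ in place of $r_*(\delta)$.*

*Proof:* See Appendix B. ∎

## IV. Bayesian GAMP

### A. State Evolution for Bayesian GAMP

The denoisers are those of [1]. Let $X$ equal $U$ with probability $k/N$ and zero otherwise. With an independent standard Gaussian $\Omega$ and $\varsigma^2=kv/M$, set
$$\phi(s;v)=\mathbb E[X\mid X+\varsigma\Omega=s],\qquad [f_{{\rm in},t}(\mathbf s;v)]_n=k^{-1/2}\phi(\sqrt k s_n;v).$$
The outer denoiser is $f_{{\rm out},t}(p,y;v)=(p-\hat z)/v$, where $\hat z$ is the posterior mean of $Z$ given $Y=y$ under the prior $\mathcal N(p,v)$. The posteriors for different $p$ are taken to be exponential tilts of each other.

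**Theorem 3.** *Suppose that Assumptions 1–3 hold, and that $\Lambda=\log N+\max_j|u_j|$ satisfies $\log\Lambda=o(\log k)$. Suppose $r_t>0$ and $\Pr(\delta J(r_t)U^2=2)=0$ for $t\le T$. Then Bayesian GAMP with the empirical coefficient (5) satisfies*
$$\|\hat{\mathbf x}_{t+1}-\mathbf x\|^2\overset{\rm p}{\to}r_{t+1},\qquad \xi_{{\rm in},t}\overset{\rm p}{\to}r_{t+1}J(r_t)\qquad\text{for all }t\le T.$$

*Proof:* See Appendix C. ∎

For i.i.d. values with all moments finite, the condition on $\Lambda$ holds whenever $\log k/\log\log N\to\infty$. This includes critical sparsity. GAMP computes $\hat{\mathbf x}_t$ with $t-1$ products of the form $\mathbf A\mathbf q$. Thus, when Theorems 2 and 3 both apply, Bayesian GAMP is optimal at every iteration.

### B. Optimality of the Reconstruction Threshold

The recursion (11) can be approached without the extra conditions of Theorem 3.

**Proposition 1.** *Suppose that Assumptions 1 and 2 hold and $J(P)>0$. For every $t$ and $\delta'\in(0,\delta)$, there is a GAMP with hard thresholding, zero Onsager coefficients in (4), and at most $t$ iterations whose square error converges in probability to a number at most $r_t(\delta')$.*

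*Proof:* See Appendix D. ∎

The reconstruction threshold of [1] is $\delta^*=\inf\{\delta:r_\infty(\delta)=0\}$. Let $e(\delta)$ be the infimum of those $r$ for which some sequence of algorithms with $o(M)$ products achieves $\Pr(\|\hat{\mathbf x}-\mathbf x\|^2\le r)\to1$.

**Corollary 1.** *Under the assumptions of Theorem 2 and $J(P)>0$, we have $e(\delta)=r_\infty(\delta)$ for all but countably many $\delta$. Moreover, $e(\delta)=0$ for every $\delta>\delta^*$, and $e(\delta)>0$ for every $\delta<\delta^*$.*

*Proof:* Theorem 2, Lemma 1, and Proposition 1 give $r_\infty(\delta+)\le e(\delta)\le r_\infty(\delta-)$. Both claims follow because $r_\infty$ is monotone. ∎

### C. Linear Measurement

Let $g(z,w)=z+w$ and $W\sim\mathcal N(0,\sigma^2)$ with $\sigma>0$. The Bayesian outer denoiser $(p-y)/(\sigma^2+v)$ satisfies Assumption 3, and $J(r)=1/(\sigma^2+r)$. For $u_j=\sqrt P$ we obtain $\delta^*=2(1+\sigma^2/P)$, and $r_*(\delta)=P$ for $\delta<\delta^*$. Below the threshold, no algorithm with $o(M)$ products improves on $\hat{\mathbf x}=\mathbf 0$.

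This example also shows that the budget is tight, since $M$ products reveal $\mathbf A$. A candidate at squared distance $d$ from $\mathbf x$ fits $\mathbf y$ at least as well as $\mathbf x$ with probability at most $\mathbb E[e^{-d\chi_M^2/(8\sigma^2)}]=\{1+d/(4\sigma^2)\}^{-M/2}$. There are at most $e^{M/\delta+o(M)}$ candidates. Hence exhaustive least squares has error at most $4\sigma^2(e^{2/\delta}-1)+o_{\rm p}(1)$, which is below $P$ for $\delta=1$ and small $\sigma$.

Assumption 5 cannot be dropped either. If $\sigma=0$, one row of $\mathbf A$ and one measurement determine this signal almost surely.

### D. Nonlinear Measurements

For 1-bit compressed sensing, let $g(z,w)=\operatorname{sgn}(z+w)$ with Gaussian noise of variance $\sigma^2\ge0$. The Bayesian outer denoiser is $-y\,h(yp/s)/s$, where $s^2=\sigma^2+v$ and $h$ is the ratio of the standard Gaussian density to its distribution function. Since $h'$ and $h''$ are bounded, Assumption 3 holds while $r_t>0$. Here $J(P)=2/\{\pi(P+\sigma^2)\}$. For constant amplitudes, the threshold of algorithms with $o(M)$ products is therefore exactly $\pi(1+\sigma^2/P)$.

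For noisy phase retrieval, $g(z,w)=|z|+w$ with Gaussian noise, symmetry gives $J(P)=0$. If $U$ is bounded, continuity of $J$ gives $r_*(\delta)=P$ for every $\delta$. Thus no finite $\delta$ permits even weak recovery with $o(M)$ products.

## V. Conclusions

Monotonicity of the inner denoiser supplies the concentration and stability that state evolution needs for sublinear sparsity. The Bayesian recursion gives the exact limit of all algorithms with $o(M)$ matrix-vector products, so the gap to the information-theoretic threshold cannot be closed by better denoisers or longer memory.

Theorem 2 is not a lower bound for all polynomial-time algorithms, which may read the whole matrix. That question remains open, as does the optimal error for $cM$ products with $0<c<1$.

## Appendix A: Proof of Theorem 1

### A. Conditioning

A *procedure* with side information $\Theta$ takes fewer than $M$ steps, whose number and types are fixed in advance.

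- At a step $i$ of the first type, it chooses a unit vector $\mathbf q_i$ orthogonal to the earlier $\mathbf q$'s and observes $\mathbf A\mathbf q_i$.
- At a step $j$ of the second type, it chooses a unit vector $\mathbf b_j$ orthogonal to the earlier $\mathbf b$'s and observes $\mathbf A^{\rm T}\mathbf b_j$.

Each choice is a function of $\Theta$ and the earlier observations. Collect the vectors as columns of $\mathbf Q$ and $\mathbf B$, and let a subscript $<j$ select the steps before $j$.

Let $\boldsymbol\Gamma=(\Gamma_{ji})$ be a standard Gaussian matrix independent of $(\mathbf A,\Theta)$. Define the columns of $\mathbf G$ and $\mathbf H$ by
$$\mathbf g_j=\boldsymbol\Pi^\perp_{\mathbf Q_{<j}}\mathbf A^{\rm T}\mathbf b_j+\sum_{i<j}\Gamma_{ji}\mathbf q_i,\qquad \mathbf h_i=\boldsymbol\Pi^\perp_{\mathbf B_{<i}}\mathbf A\mathbf q_i+\sum_{j<i}\Gamma_{ji}\mathbf b_j. \tag{12}$$
The next lemma is the conditioning technique of [6], [8] in orthonormal form; compare [12], [13].

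**Lemma 2.** *Let $\Theta$ be independent of $\mathbf A$. Each vector in (12) is standard Gaussian given $\Theta$ and the earlier vectors in (12). The observations up to any step are functions of $\Theta$ and the vectors (12) up to that step. Moreover,*
$$\mathbf A=\mathbf B\mathbf G^{\rm T}+\mathbf H\mathbf Q^{\rm T}-\mathbf B\boldsymbol\Gamma\mathbf Q^{\rm T}+\boldsymbol\Pi_{\mathbf B}^\perp\mathbf A\boldsymbol\Pi_{\mathbf Q}^\perp. \tag{13}$$

*Proof:* Use induction on the steps, with the additional claim that, given the past, the last term of (13) is distributed as $\boldsymbol\Pi_{\mathbf B}^\perp\tilde{\mathbf A}\boldsymbol\Pi_{\mathbf Q}^\perp$ for a standard Gaussian $\tilde{\mathbf A}$.

Consider a step $j$. The vector $\boldsymbol\Pi^\perp_{\mathbf Q_{<j}}\mathbf A^{\rm T}\mathbf b_j$ is conditionally standard Gaussian on the range of the projection, and independent of the new last term. The unused variables $\Gamma_{ji}$, $i<j$, fill in the complementary directions. The step removes $\mathbf b_j\mathbf g_j^{\rm T}-\sum_{i<j}\Gamma_{ji}\mathbf b_j\mathbf q_i^{\rm T}$ from the last term, which preserves (13). Since $\Gamma_{ji}=\mathbf g_j^{\rm T}\mathbf q_i$ for $i<j$, identity (13) expresses $\mathbf A^{\rm T}\mathbf b_j$ through the stated variables. A step $i$ is symmetric. ∎

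### B. Error Model

Fix a sequence $\Lambda\ge1$ with $\log\Lambda=o(\log M)$. Call a random vector *negligible* if its norm is $o_{\rm p}(\Lambda^{-l})$ for every $l$. Theorem 1 uses $\Lambda=1$, and Theorem 3 uses the $\Lambda$ in its statement.

Consider the representation
$$\mathbf x_t=\hat\eta\mathbf x+\frac{\mathbf G\hat\beta}{\sqrt M}+\mathbf e,\qquad \hat\eta\overset{\rm p}{\to}\bar\eta_t,\qquad \|\hat\beta\|^2=v_{{\rm out},t}\overset{\rm p}{\to}\bar v_{{\rm out},t}, \tag{14}$$
where $\mathbf G\in\mathbb R^{N\times(t+1)}$ is standard Gaussian and $\mathbf e$ is negligible. The variables $\hat\eta,\hat\beta,\mathbf e$ may depend on $\mathbf G$ in any way.

**Lemma 3.** *Let Assumptions 1–3 hold. Suppose that, for each $t\le T$, (14) implies*
$$(\mathbf x^{\rm T}\hat{\mathbf x}_{t+1},\|\hat{\mathbf x}_{t+1}\|^2,\xi_{{\rm in},t})\overset{\rm p}{\to}(\mu_{t+1},\nu_{t+1},\bar\xi_{{\rm in},t}),\qquad \frac{\mathbf G^{\rm T}\hat{\mathbf x}_{t+1}}{\sqrt M}-\xi_{{\rm in},t}\hat\beta\ \text{ is negligible}. \tag{15}$$
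*Then (14) and (15) hold for all $t\le T$. In particular, $\|\hat{\mathbf x}_{t+1}-\mathbf x\|^2\overset{\rm p}{\to}\bar v_{{\rm in},t+1}$.*

*Proof:* View GAMP as a procedure with $\Theta=\mathbf w$ that multiplies $\mathbf x,\mathbf m_0,\hat{\mathbf x}_1,\mathbf m_1,\dots$ after Gram–Schmidt orthonormalization. A vector in the span of its predecessors is replaced by any admissible unit vector, so no rank condition is needed. The first columns of $\mathbf Q$ and $\mathbf H$ are $\mathbf x/\|\mathbf x\|$ and $\mathbf z/\|\mathbf x\|$.

The induction hypothesis, trivial for $t=0$, is
$$(\mathbf x^{\rm T}\hat{\mathbf x}_t,\|\hat{\mathbf x}_t\|^2,v_{{\rm in},t})\overset{\rm p}{\to}(\mu_t,\nu_t,\tilde v_{{\rm in},t}),\qquad \frac{\mathbf z_t-\mathbf H\alpha}{\sqrt M}\ \text{ is negligible}, \tag{16}$$
where $\alpha=\mathbf Q^{\rm T}\hat{\mathbf x}_t\in\mathbb R^{t+1}$.

*Outer module.* Let a subscript $+$ delete the first column or coordinate. Let $a$ range over a fixed large ball, and $v$ over a small closed interval around $\tilde v_{{\rm in},t}$. Put
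$$R(a,v)=M^{-1}\big\{\mathbf H_+^{\rm T}f_{{\rm out},t}(\mathbf Ha,\mathbf y;v)-a_+\mathbf 1^{\rm T}f'_{{\rm out},t}(\mathbf Ha,\mathbf y;v)\big\}.$$
This is an average of $M$ i.i.d. vectors with bounded second moments. Its mean is zero by Stein's lemma, because $\mathbf H_+$ is independent of $(\mathbf z,\mathbf y)$. By Assumption 3, $R$ has Lipschitz constant $O_{\rm p}(1)$. Chebyshev's inequality on an $M^{-c}$-net, with $c=1/(t+5)$, therefore gives $\sup\|R\|=O_{\rm p}(M^{-c})$, which is negligible.

The density of $z_m$ converges pointwise to that of $Z$ and is bounded by a multiple of the $\mathcal N(0,2P)$ density. Hence the weak law of large numbers applies to the averages of $f'_{{\rm out},t}$, $f_{{\rm out},t}^2$, and $z_mf_{{\rm out},t}$ at $(\mathbf Ha,\mathbf y;v)$. The convergence is uniform in $(a,v)$, since these averages also have Lipschitz constant $O_{\rm p}(1)$.

Substitute $(a,v)=(\alpha,v_{{\rm in},t})$. By (16) and $\|\mathbf H\|=O_{\rm p}(\sqrt M)$, replacing $\mathbf H\alpha$ with $\mathbf z_t$ causes negligible errors. Thus $\xi_{{\rm out},t}$ and $v_{{\rm out},t}$ converge to the limits in (6),
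$$\hat\eta:=\frac{\mathbf x^{\rm T}\hat{\mathbf x}_t-\mathbf z^{\rm T}\mathbf m_t/M}{\|\mathbf x\|^2}\overset{\rm p}{\to}\bar\eta_t,$$
and $\mathbf H_+^{\rm T}\mathbf m_t/M-\alpha_+$ is negligible. The last fact says that $\mathbf Q\mathbf H^{\rm T}\mathbf m_t/M-(\hat{\mathbf x}_t-\hat\eta\mathbf x)$ is negligible.

*Inner module.* After the product with $\mathbf m_t$, (13) gives
$$\mathbf A^{\rm T}\mathbf m_t=\mathbf G\mathbf B^{\rm T}\mathbf m_t+\mathbf Q\mathbf H^{\rm T}\mathbf m_t-\mathbf Q\boldsymbol\Gamma^{\rm T}\mathbf B^{\rm T}\mathbf m_t.$$
The last term has norm $O_{\rm p}(\sqrt M)$. So (14) holds with $\hat\beta=-\mathbf B^{\rm T}\mathbf m_t/\sqrt M$, and (15) follows. After the next product,
$$\mathbf A\hat{\mathbf x}_{t+1}=\mathbf B\mathbf G^{\rm T}\hat{\mathbf x}_{t+1}+\mathbf H\mathbf Q^{\rm T}\hat{\mathbf x}_{t+1}-\mathbf B\boldsymbol\Gamma\mathbf Q^{\rm T}\hat{\mathbf x}_{t+1}.$$
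By (15), the first term is $-\xi_{{\rm in},t}\mathbf m_t$ plus $\sqrt M$ times a negligible vector. The last term has norm $O_{\rm p}(1)$. Now (4) gives (16) for $t+1$. ∎

### C. Monotone Denoisers

It remains to deduce (15) from (14) for $\Lambda=1$. Drop the iteration indices, and write $\bar v=\bar v_{{\rm out},t}$ and $\bar\xi=\bar\xi_{{\rm in},t}$. For $\theta=(\eta,\beta)$ put
$$\mathbf D=(\mathbf x,\mathbf G/\sqrt M),\qquad S(\theta)=\mathbf D^{\rm T}f(\mathbf D\theta),\qquad \bar S(\theta)=(\mu,\bar\xi\beta).$$
Let $\Sigma=\{(\bar\eta,\beta):\|\beta\|^2=\bar v\}$. Let $\hat\theta$ and $\mathbf e$ be any random variables with $\operatorname{dist}(\hat\theta,\Sigma)\overset{\rm p}{\to}0$ and $\|\mathbf e\|\overset{\rm p}{\to}0$. Set $\hat{\mathbf f}=f(\mathbf D\hat\theta+\mathbf e)$ and $\hat S=\mathbf D^{\rm T}\hat{\mathbf f}$. It suffices to prove $\|\hat{\mathbf f}\|^2\overset{\rm p}{\to}\nu$ and
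$$\|\hat S-\bar S(\hat\theta)\|=o_{\rm p}(1)(1+\|\hat{\mathbf f}\|). \tag{17}$$

*1) Fixed Parameters:* Projecting $\mathbf G$ onto $\mathbf G\beta$ gives $\mathbb ES(\theta)=(\mathbb E[\mathbf x^{\rm T}\mathbf f],\beta\,\mathbb E[\boldsymbol\omega^{\rm T}\mathbf f]/v)$, in the notation of (7) with $v=\|\beta\|^2$. Fix $\epsilon>0$. By Assumption 4 there is $\tau\in(0,\epsilon)$ such that, for large $N$,
$$\|\mathbb ES(\theta)-\bar S(\theta_0)\|_\infty\le\epsilon,\qquad \mathbb E\|f(\mathbf D\theta)\|^2\le\nu+1$$
whenever $\theta_0\in\Sigma$ and $\|\theta-\theta_0\|\le2\tau$. For such $\theta$, the Gaussian Poincaré inequality gives $\operatorname{Var}\Phi(\mathbf D\theta)\le\|\beta\|^2(\nu+1)/M\to0$.

Let $\|\theta-\theta_0\|\le\tau$, and let $a$ be a signed coordinate vector. Convexity gives
$$\tau a^{\rm T}S(\theta)\le\Phi(\mathbf D(\theta+\tau a))-\Phi(\mathbf D\theta)\le\tau a^{\rm T}S(\theta+\tau a).$$
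The middle term concentrates, so $a^{\rm T}S(\theta)\le a^{\rm T}\mathbb ES(\theta+\tau a)+o_{\rm p}(1)$. Using all such $a$ yields
$$\|S(\theta)-\bar S(\theta_0)\|_\infty\le\epsilon+o_{\rm p}(1). \tag{18}$$

*2) Random Parameters:* We adapt Minty's monotonicity argument [18]. Choose a finite subset of $\Sigma$ that, with probability tending to one, contains a point $\theta_0$ with $\|\hat\theta-\theta_0\|_1\le\tau/2$. Choose $a$ with $a^{\rm T}(\hat S-\bar S(\theta_0))=\|\hat S-\bar S(\theta_0)\|_\infty$, and let $\theta=\theta_0+\tau a$. Only finitely many $\theta$ can occur, so (18) applies.

Subgradients are monotone: $(f(\mathbf D\theta)-\hat{\mathbf f})^{\rm T}(\mathbf D\theta-\mathbf D\hat\theta-\mathbf e)\ge0$. Hence
$$(\hat S-S(\theta))^{\rm T}(\theta-\hat\theta)\le\|\mathbf e\|(\|\hat{\mathbf f}\|+\|f(\mathbf D\theta)\|).$$
By (18), the left side is at least $\frac\tau2\|\hat S-\bar S(\theta_0)\|_\infty-\frac{3\tau}2(\epsilon+o_{\rm p}(1))$. Therefore
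$$\|\hat S-\bar S(\hat\theta)\|_\infty\le(3+|\bar\xi|)\epsilon+o_{\rm p}(1)(1+\|\hat{\mathbf f}\|).$$
Since $\epsilon$ is arbitrary, (17) follows. We now prove $\|\hat{\mathbf f}\|^2\overset{\rm p}{\to}\nu$ for each type.

*3) Type (a):* The Baillon–Haddad theorem [19] states that a $C$-Lipschitz gradient of a convex function satisfies $\|f(\mathbf s)-f(\mathbf s')\|^2\le C(f(\mathbf s)-f(\mathbf s'))^{\rm T}(\mathbf s-\mathbf s')$. Let $\theta_0$ be the point nearest to $\hat\theta$ in a finite $\epsilon$-net of $\Sigma$, and put $\Delta=\|\hat{\mathbf f}-f(\mathbf D\theta_0)\|$. Applying (17) to both inputs gives $\Delta^2\le C\epsilon^2+o_{\rm p}(1)(1+\Delta)$. At each net point, the Poincaré inequality gives $\operatorname{Var}\|f(\mathbf D\theta_0)\|\le C/M$, so $\|f(\mathbf D\theta_0)\|^2\overset{\rm p}{\to}\nu$. Let $\epsilon\to0$.

*4) Type (b):* Write $\phi=\phi_N$ and $\varphi(s)=\phi(s)-\phi(-s)$. Both are non-decreasing, and $|\phi(s)-\phi(0)|\le\varphi(|s|)$.

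Choose $v'>\bar v$ such that $\mathbb E[\boldsymbol\omega^{\rm T}\mathbf f]$ is bounded at $(\bar\eta,v')$, and let $\varsigma^2=kv'/M\asymp1/L$. Every coordinate contributes a non-negative amount to this expectation. For any $s\ge0$, a coordinate outside $\mathcal S$ contributes at least $k^{-1}\varphi(s)\varsigma e^{-s^2/(2\varsigma^2)}/\sqrt{2\pi}$. Hence
$$\varphi(s)\le C\sqrt L\,e^{-L+s^2/(2\varsigma^2)}.$$

Pick $v''>\bar v$ and $p\in(1,2)$ with $p^2v''<v'$. Let $\gamma_n$ be the $n$th row of $\mathbf G$, and put $s_n=\sqrt{kv''/M}\,\|\gamma_n\|$. Use $\varphi(s)^2\le C(1+s)\varphi(s)^p$ and $(s_n+\kappa)^2\le ps_n^2+p\kappa^2/(p-1)$. For small fixed $\kappa>0$ this gives
$$\frac Nk\mathbb E[\varphi(s_n+\kappa)^2]\le CL\,e^{-(p-1)L+C\kappa^2L}\,\mathbb E\big[(1+\|\gamma_n\|)e^{p^2v''\|\gamma_n\|^2/(2v')}\big]\to0.$$

Let $\hat s_n=\sqrt k[\mathbf D\hat\theta+\mathbf e]_n$. With probability tending to one, $|\hat s_n|\le s_n+\sqrt k|e_n|$ for all $n\notin\mathcal S$. If $\sqrt k|e_n|>\kappa$, linear growth gives $\varphi(|\hat s_n|)^2\le Cke_n^2+C\max(s_n^2-C_1,0)$, where $C$ depends on $\kappa$ and $C_1$. For large fixed $C_1$, the last term has mean $o(k/N)$. Consequently,
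$$\frac1k\sum_{n\notin\mathcal S}\{\phi(\hat s_n)-\phi(0)\}^2\overset{\rm p}{\to}0. \tag{19}$$
For deterministic $\hat\theta\in\Sigma$ and $\mathbf e=\mathbf 0$, (19) also holds in mean, so Assumption 4 bounds $(N-k)\phi(0)^2/k$.

On the support, the inputs are $\bar\eta u_j+\Delta_j$ with $k^{-1}\sum_j\Delta_j^2\overset{\rm p}{\to}0$, because $k/M\to0$. Thus $\|\hat{\mathbf f}\|=O_{\rm p}(1)$, and (17) gives $\mathbf x^{\rm T}\hat{\mathbf f}\overset{\rm p}{\to}\mu$ for every admissible $\mathbf e$. Apply this to the two modifications of $\mathbf e$ that make these inputs $\bar\eta u_j\pm\operatorname{sgn}(u_j)|\Delta_j|$, and subtract:
$$\frac1k\sum_j|u_j|\chi_j\overset{\rm p}{\to}0,\qquad \chi_j=\phi(\bar\eta u_j+|\Delta_j|)-\phi(\bar\eta u_j-|\Delta_j|)\ge0.$$
Since $\Pr(U=0)=0$, the fraction of $j$ with $\chi_j>\epsilon$ vanishes for every $\epsilon>0$. Also $\chi_j\le C(1+|u_j|+|\Delta_j|)$, and $\{u_j^2\}$ is uniformly integrable. Hence $k^{-1}\sum_j\chi_j^2\overset{\rm p}{\to}0$.

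Together with (19), this gives $\|\hat{\mathbf f}-f(\bar\eta\mathbf x)\|\overset{\rm p}{\to}0$. For deterministic $\hat\theta\in\Sigma$ and $\mathbf e=\mathbf 0$, linear growth upgrades this to convergence in mean square. So $\|f(\bar\eta\mathbf x)\|^2\to\nu$, and the claim follows.

*5) Type (c):* By (17),
$$\|\hat{\mathbf f}\|^2=\hat\theta^{\rm T}\hat S+\mathbf e^{\rm T}\hat{\mathbf f}=\bar\eta\mu+\bar v\bar\xi+o_{\rm p}(1)(1+\|\hat{\mathbf f}\|).$$
Taking expectations in the identity that defines type (c) gives $\bar\eta\mu+\bar v\bar\xi=\nu$. The claim follows, and Lemma 3 proves Theorem 1. ∎

## Appendix B: Proof of Theorem 2

### A. Overview

We track the squared distance from $\mathbf x$ to the span of the vectors multiplied by $\mathbf A$. Lemma 7 shows that one more vector cannot reduce it from $r$ to much less than $\Psi_\delta(r)$. For this purpose, the true law is bounded by $e^{o(M)}$ times a sum of $e^{o(M)}$ decoupled laws. Under each of them, Lemma 5 or Lemma 6 makes a violation exponentially unlikely in $M$.

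### B. Proof of Lemma 1

**Lemma 4.** *For a pair $(\zeta,O)$ with $\zeta\sim\mathcal N(0,1)$, the $L^2$ norm of $\mathbb E[\zeta\mid O]$ is a uniformly continuous function of the joint law in total variation.*

*Proof:* Let $\zeta^B$ be $\zeta$ clipped to $[-B,B]$. Clipping changes the norm by at most $\|\zeta-\zeta^B\|_{L^2}$. Furthermore,
$$\mathbb E\big[(\mathbb E[\zeta^B\mid O])^2\big]=\sup_{|h|\le B}\mathbb E[2\zeta^Bh(O)-h(O)^2]$$
is $6B^2$-Lipschitz in total variation. ∎

Observing $Z^{(r)}$ is equivalent to observing $\sqrt{1/r-1/P}\,Z$ in standard Gaussian noise. The joint law of this observation with $(Z,Y)$ is continuous in $r$ in total variation. Since $\mathbb E[(\mathbb E[Z\mid Z^{(r)},Y])^2]=P-r+r^2J(r)$, Lemma 4 shows that $J$ is continuous.

Realize $Z^{(r)}$ and $Z$ as one Brownian motion at times $P-r$ and $P$. For $r<r'$, the conditional mean of $(Z^{(r)}-Z)/r$ given $(Z^{(r')},Z,W)$ is $(Z^{(r')}-Z)/r'$. With the Markov property, this gives $F_{r'}^*=\mathbb E[F_r^*\mid Z^{(r')},Y]$. Hence $J(r')\le J(r)$. The statements on $\Psi_\delta$ and $r_t$ follow.

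If $\Psi_\delta(r)>r$, induction gives $r_t\ge r$, so $r_*\le r_\infty$. Conversely, let $\delta'>\delta$ and $r=r_\infty(\delta')>0$. Since $J$ is continuous and positive, $\delta J(r')\le\delta'J(r_t(\delta'))$ for large $t$ and all $r'<r$ close to $r$. Then $\Psi_\delta(r')\ge r_{t+1}(\delta')>r'$, which gives $r_*(\delta)\ge r$. ∎

### C. Inner Module

For $J_+>0$ write $V(J_+)=\mathbb E[U^2\,1(\delta J_+U^2<2)]$. Fix a sequence $K=o(M)$. The next lemma also extends the converse of [3] to arbitrary amplitudes and all $k=o(N)$.

**Lemma 5.** *For all $J_+,\epsilon>0$ there is $c>0$ such that the following holds for large $N$. Let $\mathbf G=\mathbf xs^{\rm T}+\tilde{\mathbf G}$, where $\tilde{\mathbf G}$ is standard Gaussian and independent of $\mathbf x$, and $s$ is deterministic with $\|s\|^2\le MJ_+$. For every subspace $\mathcal V(\mathbf G)$ of dimension at most $K+1$,*
$$\Pr\big(\operatorname{dist}^2(\mathbf x,\mathcal V)<V(J_+)-2\epsilon\big)\le e^{-cM}.$$

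*Proof:* Take a $\sqrt\epsilon$-net of the ball of radius $2\sqrt P$, in the coordinates of an orthonormal basis of $\mathcal V$. It has $e^{o(M)}$ points. So it suffices to bound $\Pr(\|\mathbf x-\hat{\mathbf x}\|^2<V-\epsilon)$ exponentially for any estimator $\hat{\mathbf x}(\mathbf G)$ of norm at most $2\sqrt P$.

Choose $\lambda>0$ with $\delta J_+\lambda^2<2$ and $k^{-1}\sum_ju_j^2\,1(|u_j|\le\lambda)\ge V-\epsilon/4$ for large $N$. Call $j$ *weak* if $|u_j|\le\lambda$, and let $n_j$ be the position of $u_j$. Let $\mathcal L$ index the $C_1k$ elements of $\hat{\mathbf x}$ of largest magnitude, for a large integer $C_1$. Then
$$\|\mathbf x_{\mathcal S\setminus\mathcal L}\|\le\|\mathbf x-\hat{\mathbf x}\|+2\sqrt{P/C_1}.$$
On the event considered, $\|\mathbf x_{\mathcal S\setminus\mathcal L}\|^2\le V-\epsilon/2$. Hence $\mathcal L$ contains at least $2\rho k$ weak positions, with $\rho=\epsilon/(8\lambda^2)$.

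Let $\ell_j$ be the log-likelihood ratio of row $n_j$ of $\mathbf G$ against pure noise. These variables are independent, and $\ell_j\sim\mathcal N(a_j/2,a_j)$ with $a_j=u_j^2\|s\|^2/k$. There is a fixed $\vartheta>0$ such that $a_j\le2(1-2\vartheta)L$ for all weak $j$. For those $j$,
$$\Pr(\ell_j>(1-\vartheta)L)\le e^{-\vartheta^2L/4}.$$
Put $l=\lceil\rho k\rceil$. The event considered implies that some set $\mathcal J$ of $l$ weak indices satisfies one of two conditions:

1. $\ell_j>(1-\vartheta)L$ for all $j\in\mathcal J$.
2. $\ell_j\le(1-\vartheta)L$ and $n_j\in\mathcal L$ for all $j\in\mathcal J$.

For the second condition, pass to the law in which the elements indexed by $\mathcal J$ are erased from the mean of $\mathbf G$. This costs a factor of at most $e^{(1-\vartheta)Ll}$. Under the new law, given $\mathbf G$ and the other positions, $\{n_j\}_{j\in\mathcal J}$ is a uniform sample from at least $N-k$ places. A union bound over $\mathcal J$ therefore gives
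$$2^k\Big\{e^{-\vartheta^2Ll/4}+e^{(1-\vartheta)Ll}\Big(\frac{C_1k}{N-k}\Big)^l\Big\}\le e^{-cM},$$
because $L\to\infty$ and $M\sim\delta kL$. ∎

### D. Outer Module

Let $\imath(z,y)=\log\frac{dP_{Y|z}}{dP_Y}(y)$ and $I=\mathbb E[\imath(Z,Y)]$. By Assumption 5, $\imath(z,g(z,W))$ is integrable when $z$ follows any non-degenerate Gaussian law.

**Lemma 6.** *For every $\epsilon>0$ there is $c>0$ with the following property. For every sufficiently small $\kappa>0$ there is a bounded function $\psi(z,y)$, Lipschitz in $z$ uniformly in $y$, such that:*

1. *$\int e^{\psi(z,y)}P_Y(dy)=1$ for all $z$, and $\mathbb E[\psi(Z,Y)]>I-\kappa$.*
2. *Let $r\in(0,P]$, and let $\mathbf p\sim\mathcal N(\mathbf 0,(P-r)\mathbf I_M)$ and $\boldsymbol\zeta\sim\mathcal N(\mathbf 0,\mathbf I_M)$ be independent. Draw each $y_m$ independently from $e^{\psi(p_m+\sqrt r\zeta_m,y)}P_Y(dy)$. If a unit vector $\mathbf d$ is a function of $(\mathbf p,\mathbf y)$ and independent randomness, then*
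$$\Pr\big(\mathbf d^{\rm T}\boldsymbol\zeta>\sqrt M\{\sqrt{rJ(r)}+\epsilon\}\big)\le3e^{-cM}.$$

*Proof:* Clip $\imath$ at a high level, and average the result over a short window in $z$. This gives a bounded function $\psi_1$, uniformly Lipschitz in $z$. By Lebesgue's differentiation theorem and dominated convergence, we can make $\mathbb E[\psi_1(Z,Y)]$ arbitrarily close to $I$ and $\mathbb E\int e^{\psi_1(Z,y)}P_Y(dy)$ arbitrarily close to one. By Jensen's inequality, $\psi=\psi_1-\log\int e^{\psi_1(z,y')}P_Y(dy')$ then satisfies the first claim.

The divergence of the true law of $(Z,Y)$ from its law under the channel $e^\psi P_Y$ is $I-\mathbb E\psi<\kappa$. Put $\epsilon_1=\epsilon/5$. By Pinsker's inequality and Lemma 4, for small $\kappa$ and all $r$,
$$\|\mathbb E[\zeta_m\mid p_m,y_m]\|_{L^2}\le\sqrt{rJ(r)}+\epsilon_1.$$
Choose $B$, depending only on $\epsilon$, with $\mathbb E[e^{(\zeta-\zeta^B)^2/4}]\le e^{\epsilon_1^2/8}$. In particular, $\|\zeta-\zeta^B\|_{L^2}\le\epsilon_1$. Hence $\bar\zeta_m=\mathbb E[\zeta_m^B\mid p_m,y_m]$ has $L^2$ norm at most $\sqrt{rJ(r)}+2\epsilon_1$. Now
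$$\mathbf d^{\rm T}\boldsymbol\zeta\le\|\boldsymbol\zeta-\boldsymbol\zeta^B\|+\mathbf d^{\rm T}(\boldsymbol\zeta^B-\bar{\boldsymbol\zeta})+\|\bar{\boldsymbol\zeta}\|.$$

- The first term exceeds $\epsilon_1\sqrt M$ with probability at most $e^{-M\epsilon_1^2/8}$, by the Chernoff bound.
- The second exceeds $\epsilon_1\sqrt M$ with probability at most $e^{-M\epsilon_1^2/(2B^2)}$, by Hoeffding's inequality given $(\mathbf p,\mathbf y,\mathbf d)$.
- The third exceeds $\sqrt M\{\sqrt{rJ(r)}+3\epsilon_1\}$ with probability at most $e^{-2M\epsilon_1^4/B^4}$, by Hoeffding's inequality for $\{\bar\zeta_m^2\}$.

None of these exponents depends on $\kappa$ or $r$. ∎

### E. Decoupling

**Lemma 7.** *Fix $r\in(0,P]$ and $\epsilon>0$. There are $c>0$ and an event $\mathcal T$, determined by $(\mathbf z,\mathbf y)$, with $\Pr(\mathcal T)\to1$, such that the following holds for large $N$. Take any procedure with side information $\mathbf y$ and at most $K$ steps. Let $\mathcal V$ be a subspace of dimension at most $K+1$, computed from $\mathbf y$ and the observations. Then*
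$$\mathcal E=\mathcal T\cap\{\|\boldsymbol\Pi_{\mathbf Q}^\perp\mathbf x\|^2\ge r\}\cap\{\operatorname{dist}^2(\mathbf x,\mathcal V)<\Psi_\delta(r)-\epsilon\}$$
*has probability at most $e^{-cM}$.*

*Proof:* All $o(\cdot)$ terms below are deterministic and uniform over procedures. By monotone convergence, choose $J_+>J(r)$ with $V(J_+)>\Psi_\delta(r)-\epsilon/3$. Put $\epsilon'=\sqrt r(\sqrt{J_+}-\sqrt{J(r)})/2$. Let $c_0$ be the smaller of the exponents in Lemma 5 for $(J_+,\epsilon/3)$ and in Lemma 6 for $\epsilon'$. Take $\psi$ from Lemma 6 with $\kappa\le c_0/4$, and define
$$\mathcal T=\Big\{\sum_m\imath(z_m,y_m)\le M(I+\kappa),\quad \sum_m\psi(z_m,y_m)\ge M(I-\kappa)\Big\}.$$
The weak law of large numbers, justified as in Lemma 3, gives $\Pr(\mathcal T)\to1$.

*1) Independent Law:* Under a law $\Pr_0$, let $\mathbf x$, $\mathbf A$, and $\mathbf y$ be independent, with $y_m$ i.i.d. from $P_Y$. Keep $\mathbf z=\mathbf A\mathbf x$. The true law has density $\exp\sum_m\imath(z_m,y_m)$ with respect to $\Pr_0$. As in strong converses for channel coding,
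$$\Pr(\mathcal E)\le e^{M(I+\kappa)}\Pr\nolimits_0(\mathcal E). \tag{20}$$

For the analysis, append a last step of the first type, in the direction $\boldsymbol\Pi_{\mathbf Q}^\perp\mathbf x$ (any admissible direction if this is zero). From now on, $\mathbf Q$, $\boldsymbol\Gamma$, and $\mathbf H=(\mathbf H_-,\boldsymbol\zeta)$ include this step. Lemma 2 with $\Theta=(\mathbf x,\mathbf y)$ shows that $\mathbf x,\mathbf y,\mathbf G,\mathbf H$ are independent under $\Pr_0$. Lemma 2 for the original procedure shows that $\mathbf B$ and $\mathcal V$ are functions of $(\mathbf y,\mathbf G,\mathbf H_-)$.

*2) Quantization:* On $\mathcal E$ define
$$\alpha=\mathbf Q^{\rm T}\mathbf x,\qquad R_j=\|\boldsymbol\Pi^\perp_{\mathbf Q_{<j}}\mathbf x\|^2\ge r,\qquad s_j=\frac{\mathbf b_j^{\rm T}\mathbf A\boldsymbol\Pi^\perp_{\mathbf Q_{<j}}\mathbf x}{R_j}.$$
These are functions of $(\mathbf x,\mathbf y,\mathbf A)$. Since $\mathbf x=\mathbf Q\alpha$, (12) and (13) give
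$$\mathbf g_j^{\rm T}\mathbf x=R_js_j+\sum_{i<j}\Gamma_{ji}\alpha_i,\qquad \mathbf z=\mathbf H\alpha+\mathbf B(\mathbf G^{\rm T}\mathbf x-\boldsymbol\Gamma\alpha). \tag{21}$$
The variable $\sqrt{R_j}s_j$ is the inner product of $\mathbf g_j$ with a unit vector determined before step $j$. By Lemma 2, $r\|s\|^2$ is therefore bounded on $\mathcal E$ by a chi-square variable with at most $K$ degrees of freedom. For large fixed $C_1$, the part of $\mathcal E$ with $\|s\|>C_1\sqrt M$ has $\Pr_0$-probability at most $e^{-M(I+c_0)}$.

On the rest of $\mathcal E$, the pair $(\alpha,s/\sqrt M)$ is within $o(1)$ of the set
$$\{(a,b):\|a\|^2=P,\ a_{\rm last}\ge\sqrt r,\ \|b\|\le C_1\}.$$
This set has dimension at most $K+1=o(M)$. It thus has a net of mesh $\sqrt{(K+1)/M}$ with $e^{o(M)}$ points. Fix a net point $(\bar\alpha,\bar s/\sqrt M)$, and put $\bar r=\bar\alpha_{\rm last}^2\in[r,P]$. Let $\mathcal E'$ be the part of $\mathcal E\cap\{\|s\|\le C_1\sqrt M\}$ on which this point is nearest. On $\mathcal E'$ we have $\|\alpha-\bar\alpha\|=o(1)$ and $\|s-\bar s\|=o(\sqrt M)$.

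*3) Shifting the Auxiliary Matrix:* The matrix $\boldsymbol\Gamma$ is independent of $\mathcal E'$, so we may restrict it to a convenient set. Let a superscript $\triangle$ keep only the entries with $i<j$, and define
$$\mathcal C=\{\|\boldsymbol\Gamma-\bar s\bar\alpha^{\rm T}\|+\|(\boldsymbol\Gamma-\bar s\bar\alpha^{\rm T})^\triangle\|\le8\sqrt{K+1}\}.$$
By Jensen's inequality, $\mathbb E\|\boldsymbol\Gamma^\triangle\|\le\mathbb E\|\boldsymbol\Gamma\|\le2\sqrt{K+1}$. So the unshifted set has probability at least $1/2$. Translating a symmetric set by a vector $a$ multiplies its standard Gaussian measure by at least $e^{-\|a\|^2/2}$, because $\cosh\ge1$. Hence
$$\Pr\nolimits_0(\mathcal E')\le2e^{P\|\bar s\|^2/2}\Pr\nolimits_0(\mathcal E'\cap\mathcal C).$$
Let $\mathcal E''=\mathcal E'\cap\mathcal C\cap\{\|\mathbf H\|\le C_2\sqrt M\}$. Since $\Pr_0(\|\mathbf H\|>C_2\sqrt M)\le e^{-(C_2-2)^2M/2}$, a large fixed $C_2$ gives
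$$\Pr\nolimits_0(\mathcal E')\le2e^{P\|\bar s\|^2/2}\Pr\nolimits_0(\mathcal E'')+e^{-M(I+c_0)}. \tag{22}$$

On $\mathcal E''$, the matrix $\boldsymbol\Gamma-s\alpha^{\rm T}$ and its $\triangle$ part have norm $o(\sqrt M)$, because $s\alpha^{\rm T}-\bar s\bar\alpha^{\rm T}$ has Frobenius norm $o(\sqrt M)$. Moreover, $R_j+\sum_{i<j}\alpha_i^2=\|\mathbf x\|^2$. By (21), both $\mathbf G^{\rm T}\mathbf x$ and $\boldsymbol\Gamma\alpha$ are therefore within $o(\sqrt M)$ of $\|\mathbf x\|^2s$. Finally, $\mathbf B^{\rm T}\boldsymbol\zeta$ is the last column of $\boldsymbol\Gamma$. Thus, on $\mathcal E''$,
$$\|\mathbf G^{\rm T}\mathbf x-P\bar s\|+\|\mathbf z-\mathbf H\bar\alpha\|+\|\mathbf B^{\rm T}\boldsymbol\zeta-\sqrt{\bar r}\,\bar s\|=o(\sqrt M). \tag{23}$$

*4) Decoupled Law:* Define a probability law $\Pr_1$ by
$$\frac{d\Pr_1}{d\Pr_0}=\exp\Big\{\bar s^{\rm T}\mathbf G^{\rm T}\mathbf x-\frac{\|\bar s\|^2\|\mathbf x\|^2}{2}+\sum_m\psi([\mathbf H\bar\alpha]_m,y_m)\Big\}.$$
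Under $\Pr_1$, the pairs $(\mathbf x,\mathbf G)$ and $(\mathbf H,\mathbf y)$ are independent. The first follows the model of Lemma 5 with $s=\bar s$. In the second, $\mathbf H$ is standard Gaussian and $\mathbf y$ is the output of the channel $e^\psi P_Y$ with input $\mathbf H\bar\alpha$.

By (23), the Lipschitz property of $\psi$, and the definition of $\mathcal T$, the exponent above is at least $P\|\bar s\|^2/2+M(I-\kappa)-o(M)$ on $\mathcal E''$. Its first term cancels the factor in (22), so
$$\Pr\nolimits_0(\mathcal E')\le e^{-M(I-\kappa)+o(M)}\Pr\nolimits_1(\mathcal E'')+e^{-M(I+c_0)}. \tag{24}$$
We claim $\Pr_1(\mathcal E'')\le3e^{-c_0M}$.

Suppose $\|\bar s\|^2\le MJ_+$. Given $(\mathbf H,\mathbf y)$, the subspace $\mathcal V$ is a function of $\mathbf G$. On $\mathcal E''$ we have $\operatorname{dist}^2(\mathbf x,\mathcal V)<V(J_+)-2\epsilon/3$, so Lemma 5 proves the claim.

Suppose instead $\|\bar s\|^2>MJ_+$. Write $\mathbf H\bar\alpha=\mathbf p+\sqrt{\bar r}\boldsymbol\zeta$. The matrix $\mathbf H_-$ is a function of $\mathbf p$ and Gaussian variables independent of $(\mathbf p,\boldsymbol\zeta,\mathbf y)$. Hence the unit vector $\mathbf d=\mathbf B\bar s/\|\bar s\|$ is admissible in Lemma 6. On $\mathcal E''$, (23) and $J(\bar r)\le J(r)$ give
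$$\mathbf d^{\rm T}\boldsymbol\zeta\ge\sqrt M\{\sqrt{\bar rJ_+}-o(1)\}>\sqrt M\{\sqrt{\bar rJ(\bar r)}+\epsilon'\}.$$
So Lemma 6 proves the claim.

Summing (24) over the net and using (20) yields $\Pr(\mathcal E)\le e^{-M(c_0-2\kappa)+o(M)}\le e^{-c_0M/3}$. ∎

### F. Completion of the Proof

Fix the algorithm's random seed; the bounds are uniform in it. Orthonormalize its vectors and skip products whose result is already known.

For each sequence of step types of length at most $K$, consider the procedure that imitates the algorithm while the types agree, and continues arbitrarily otherwise. Let $\mathcal V$ be spanned by the columns of $\mathbf Q$ and, if the algorithm's next action is to multiply a vector by $\mathbf A$ or to output it, by that vector. There are fewer than $2^{K+1}=e^{o(M)}$ such procedures, and $\mathcal T$ is common to all of them.

By Lemma 7, for fixed $r$ and $\epsilon$, the following holds throughout the run with probability tending to one:

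> If the vectors multiplied by $\mathbf A$ so far span a space at squared distance at least $r$ from $\mathbf x$, then adding the next such vector, or the output, leaves squared distance at least $\Psi_\delta(r)-\epsilon$.

The initial squared distance is $\|\mathbf x\|^2\to P$. If $\Psi_\delta(r)>r$, then $r<P$, and we take $\epsilon=\Psi_\delta(r)-r$. The squared distance then never falls below $r$, so $\|\hat{\mathbf x}-\mathbf x\|^2\ge r$. Taking $r$ close to $r_*(\delta)$ proves the first statement.

Left-continuity of $\Psi_\delta$ and induction on $t$ show that the squared distance after at most $t$ additions is at least $r_t-o_{\rm p}(1)$. This proves the second statement. ∎

## Appendix C: Proof of Theorem 3

### A. The Recursion

We show by induction that $\mu_t=\nu_t=P-r_t$ and $\tilde v_{{\rm in},t}=r_t$. Under this hypothesis, $F_t=F_{r_t}^*$. The derivative of the outer posterior mean in $p$ is the posterior variance divided by $r_t$, and that variance has mean $r_t-r_t^2J(r_t)$. With (6) and (10), this gives
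$$\bar\xi_{{\rm out},t}=J(r_t),\qquad \bar v_{{\rm out},t}=1/J(r_t),\qquad \bar\eta_t=1.$$

Let $(\eta,v)\to(1,1/J(r_t))$ deterministically, and put $\lambda^2=2/\{\delta J(r_t)\}$. Then $1/(2\varsigma^2)\sim L/\lambda^2$. Let $p_0$ and $p_1$ be the densities of $\varsigma\Omega$ and $U+\varsigma\Omega$. We have $\phi=\pi f_U$, where $f_U(s)=\mathbb E[U\mid U+\varsigma\Omega=s]$ and the posterior probability $\pi(s)$ of $X\ne0$ satisfies
$$(N-k)p_0\pi=kp_1(1-\pi). \tag{25}$$

For $\varsigma\le1$ and every $l$,
$$\mathbb E[|U|^l\mid U+\varsigma\Omega=s]\le C_l(1+|s|)^l. \tag{26}$$
Indeed, choose $B$ with $\Pr(|U|\le B)\ge1/2$. On $|u|\ge4(|s|+B)$, the posterior density relative to the prior is at most $2e^{-u^2/(4\varsigma^2)}$.

Suppose $s\to u$, where $u$ is in the support of $U$ and $|u|\ne\lambda$. Then $\mathbb E[e^{-(s-U)^2/(2\varsigma^2)}]=e^{-o(L)}$. It follows that $f_U(s)\to u$ and, by (25), that $\pi(s)\to1(|u|>\lambda)$.

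By Assumption 1 and (26), the support of $\mathbf x$ therefore contributes $\mathbb E[U^2\,1(|U|>\lambda)]=P-r_{t+1}$ to each of the first two limits in (7). Its contribution to the third is $O(\varsigma)$. By (25) and dominated convergence, the other coordinates contribute
$$\int\pi(1-\pi)f_U^2\,p_1\,ds\to0,\qquad \int(1-\pi)sf_U\,p_1\,ds\to r_{t+1}$$
to the second and third limits, respectively. This completes the induction. It also verifies Assumption 4 and gives $\bar\xi_{{\rm in},t}=r_{t+1}J(r_t)$.

### B. Uniform Concentration

By Lemma 3, it remains to deduce (15) from (14). The functions $\varsigma^2\phi'$ and $\varsigma^4\phi''$ are the second and third posterior cumulants of $X$, and $\pi'=\pi(1-\pi)f_U/\varsigma^2$. Thus (26) gives
$$|\phi^{(l)}(s)|\le CL^l(1+|s|)^{l+1}\pi(s)\quad(l=0,1,2),\qquad |(\log\pi)'(s)|\le CL(1+|s|). \tag{27}$$

Let $\theta=(\eta,\beta)$ range over the set where $|\eta|\le2$ and $\|\beta\|^2J(r_t)\in[1/2,2]$. Use the denoiser with $v=\|\beta\|^2$ on the inputs $s_n=\eta\sqrt kx_n+\sqrt{k/M}\,\beta^{\rm T}\gamma_n$, where $\gamma_n$ is the $n$th row of $\mathbf G$. Let $\mathbf f$ be its output, and put $\xi=M^{-1}\sum_n\phi'(s_n)$. Consider
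$$\mathbf x^{\rm T}\mathbf f,\qquad \|\mathbf f\|^2,\qquad \xi,\qquad \mathbf G^{\rm T}\mathbf f/\sqrt M,\qquad k^{-1}\sum_n\pi(s_n). \tag{28}$$
Each has the form $k^{-1}\sum_nX_n(\theta)$ with independent summands.

Replace $X_n$ by zero when $\|\gamma_n\|>\log N$. With probability tending to one this changes nothing, and it changes the means by less than any power of $1/N$. For the remaining terms, $|s_n|\le C\Lambda$ and $\|X_n\|\le\Lambda^C\pi(s_n)$. They are also $\Lambda^C$-Lipschitz in $\theta$, because derivatives of posterior means in $s$ or $\varsigma^{-2}$ are posterior covariances, bounded by (26).

For $n\notin\mathcal S$, the variable $s_n$ has density exactly $p_0$. So (25) gives $\sum_n\mathbb E\pi(s_n)\le2k$. By Bernstein's inequality, a deviation of $k^{-1/4}$ from the mean has probability at most $C\exp(-\sqrt k/\Lambda^C)$. Since $\sqrt k/\Lambda^C\gg\log N$, a union bound over an $N^{-2}$-net applies. Hence all quantities in (28) differ negligibly from their means, uniformly in $\theta$.

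For every $\theta$, Stein's lemma gives $\mathbb E[\mathbf G^{\rm T}\mathbf f/\sqrt M]=\beta\,\mathbb E\xi$ and $\mathbb E[\boldsymbol\omega^{\rm T}\mathbf f]=v\,\mathbb E\xi$. With Appendix C-A, this proves (15) when $\mathbf e=\mathbf 0$.

### C. Perturbation

Let $\chi\in\{\phi,\phi',\phi^2\}$ and $|s|\le C\Lambda$. For every real $d$,
$$|\chi(s+d)-\chi(s)|\le\Lambda^C\{\pi(s)|d|+d^2\}.$$
For $|d|\le\Lambda^{-3}$, this follows from (27) and the mean value theorem, since $\pi$ changes by a bounded factor. For larger $|d|$, it follows from $|\chi(s)|\le CL(1+|s|)^2$.

Take $d=\sqrt ke_n$. The weights $\sqrt k|x_n|$ and $\|\gamma_n\|$ are at most $\Lambda$. By the Cauchy–Schwarz inequality, $\mathbf e$ changes the first four quantities in (28) by at most
$$\Lambda^C\Big\{\Big(\frac1k\sum_n\pi(s_n)\Big)^{1/2}\|\mathbf e\|+\|\mathbf e\|^2\Big\}.$$
This is negligible, so (15) holds and Theorem 3 follows. ∎

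## Appendix D: Proof of Proposition 1

We construct denoisers for which $\mu_t=\nu_t=P-\rho_t$ with $\rho_t\le r_t(\delta')$, starting from $\rho_0=P$. The limiting error is then $\rho_t$ by Theorem 1. Stop if $\rho_t=0$. Otherwise write $\rho=\rho_t$, so that $(Z,Z_t)$ has the law of $(Z,Z^{(\rho)})$.

*1) Outer Denoiser:* Approximate $F_\rho^*$ in $L^2$ by $h(Z_t,Y)$, with $h$ smooth and compactly supported. Set
$$f_{{\rm out},t}(p,y)=h(p,y)+\kappa p,\qquad \kappa=-\frac{\mathbb E[Zh]+\rho\,\mathbb E[h']}{P}.$$
Then $\mathbb E[ZF_t]=-\rho\bar\xi_{{\rm out},t}$.

If $\rho=P$, then $\kappa Z_t=0$. If $\rho<P$, the variable $Z_t-\mu_tZ/P$ is independent of $(Z,W)$ and has variance $\mu_t\rho/P$. Stein's lemma and (10) then give, as the approximation improves,
$$\mathbb E[h']=\frac{P}{\mu_t\rho}\mathbb E[(Z_t-\mu_tZ/P)h]\to J(\rho),$$
and so $\kappa\to0$. In both cases $F_t\to F_\rho^*$ in $L^2$, and $\bar\xi_{{\rm out},t}\to J(\rho)>0$. For a good approximation, Assumption 3 therefore holds, $\bar\eta_t=1$, and $\bar v_{{\rm out},t}$ is as close to $1/J(\rho)$ as desired.

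*2) Inner Denoiser:* Since $\delta'<\delta$ and $J(\rho)\ge J(r_t(\delta'))$, we can choose $h$ and $\lambda>0$ such that
$$\frac{2\bar v_{{\rm out},t}}{\delta}<\lambda^2<\frac{2}{\delta'J(r_t(\delta'))},\qquad \Pr(|U|=\lambda)=0.$$
Use the monotone denoiser $\phi_N(s)=s\,1(|s|>\lambda)$. Let $(\eta,v)\to(1,\bar v_{{\rm out},t})$. The coordinates outside $\mathcal S$ contribute at most
$$\frac Nk\mathbb E[\varsigma^2\Omega^2\,1(\varsigma|\Omega|>\lambda)]=\exp\Big\{L\Big(1-\frac{\delta\lambda^2}{2\bar v_{{\rm out},t}}+o(1)\Big)\Big\}\to0$$
to each expectation in (7). On the support, the noise level $\varsigma$ vanishes. Hence Assumption 4 holds with $\mu_{t+1}=\nu_{t+1}=\mathbb E[U^2\,1(|U|>\lambda)]$ and $\bar\xi_{{\rm in},t}=0$. Finally,
$$\rho_{t+1}=\mathbb E[U^2\,1(|U|<\lambda)]\le r_{t+1}(\delta').$$
The algorithm is permutation equivariant, so the result also holds for random positions. ∎
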